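\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathcal B}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\title[Whiskered graph algebras via stars]{Lefschetz properties of generalized whiskered graph algebras via tensor products of stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $A(G)$ be the quotient of a polynomial ring by the edge ideal of a graph $G$ and the squares of the variables, and let $\ell$ be the sum of the variables. When $G$ arises from a base graph by adding at least one leaf at every vertex, Hoa decomposed the graded $\kk[\ell]$-module $A(G)$ into shifted Boolean algebras. We give a shorter proof, valid over every field, that uses no change of variables and no monomial basis. The center of a star spans a direct summand of the algebra of that star, and the theorem follows by expanding a tensor product. We then recover Hoa's Lefschetz criteria in all characteristics, including his solution of the Holleben--Nicklasson conjecture, without Jordan decompositions or Wilson's diagonal form.
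\end{abstract}
\maketitle

\section{Introduction}
Fix a field $\kk$. A finite simple graph $G$ determines the graded Artinian algebra
\[
A(G)=\kk[x_v:v\in V(G)]\big/\bigl(x_v^2,\ x_ux_w: v\in V(G),\ uw\in E(G)\bigr).
\]
We write $\Ind(G)$ for the family of independent sets of $G$, including the empty set, and $\alpha(G)$ for their largest size. The edgeless graph on $q\geq0$ vertices gives the Boolean algebra $\B_q=\kk[z_1,\ldots,z_q]/(z_1^2,\ldots,z_q^2)$. This paper concerns the weak and strong Lefschetz properties (WLP and SLP) of $A(G)$ for whiskered graphs.

Stanley's theorem \cite{Stanley} gives the SLP of $\B_q$ in characteristic zero, and elementary proofs appear in \cite{HaraWatanabe,PhuongTran}. Cooper et al.~\cite{Cooper} considered the whiskering $w(H)$, in which every vertex of a graph $H$ receives one leaf. Holleben and Nicklasson \cite[Lemma~3.1]{HN} found a block triangular form for the multiplication maps when $H$ is complete. They also conjectured that $\alpha(H)\geq3$ rules out the WLP for $A(w(H))$ \cite[Conjecture~3.15]{HN}. Hoa \cite{Hoa} recently proved this by means of a structure theorem, which we now recall.

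Let $H$ have $m\geq1$ vertices and let $\mathbf p=(p_v)_{v\in V(H)}$ be a family of positive integers. Form $H(\mathbf p)$ by adding $p_v$ leaves at each vertex $v$, and put
\[
p(S)=\sum_{v\in S}p_v\quad(S\subseteq V(H)),\qquad t=p(V(H)).
\]
Each algebra below is a graded $\kk[\ell]$-module on which $\ell$ acts as the sum of the variables, and $M(-s)$ is $M$ with all degrees raised by $s$. Tensor products are over $\kk$, with $\ell$ acting as $\ell\otimes1+1\otimes\ell$. Thus disjoint unions of graphs correspond to tensor products, and $\B_q\otimes\B_r=\B_{q+r}$. The main result of \cite{Hoa} is the isomorphism of graded $\kk[\ell]$-modules
\[
A(H(\mathbf p))\cong\bigoplus_{S\in\Ind(H)}\B_{t-p(S)}(-|S|).
\]

Hoa's proof, the only earlier one we know, is already elementary. It introduces new variables, checks that they satisfy the same presentation, and partitions the resulting monomial basis into $\ell$-invariant blocks. Our proof (Theorem~\ref{thm:main}) replaces these steps by one observation, applied to the algebra $C$ of a single star: \emph{every subspace containing $\ell C$ is $\ell$-invariant}. The rest is the distributive law for tensor products. Expansions of this kind are familiar from the cohomology of polyhedral products \cite{BBCG}. The argument also extends to the algebras of \cite{HN} with higher powers of the variables, where the substitution of \cite{Hoa} no longer preserves the relations (Proposition~\ref{prop:powers}).

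The passage from the decomposition to the Lefschetz criteria can be shortened as well. In \cite{Hoa}, characteristic zero is treated through Stanley's theorem and Jordan strings, and positive characteristic is compared with it through a rank criterion derived there from Wilson's diagonal form \cite{Wilson}. We treat all fields together, using one lemma on $\B_q$ that is proved by a direct induction. This recovers \cite[Corollary~3.3, Theorem~4.1 and Theorem~3.2]{Hoa} as Corollary~\ref{cor:criteria}, Theorem~\ref{thm:ordinary} and Corollary~\ref{cor:conjecture}. None of our proofs relies on a cited result. We do not revisit the explicit rank formulas or the further applications in \cite{Hoa}.

Section~\ref{sec:boolean} contains the preliminaries for the Lefschetz criteria. Section~\ref{sec:general} opens with the proof of the decomposition, which does not use Section~\ref{sec:boolean}, and then derives the criteria. Section~\ref{sec:ordinary} deals with ordinary whiskerings.

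\section{Boolean modules and maximal rank}\label{sec:boolean}
Factorials are read in $\kk$, so $n!\neq0$ means that $\operatorname{char}\kk$ is zero or exceeds $n$.

\begin{definition}
Let $A$ be a standard graded Artinian algebra. We say that $A$ has the SLP if, for some $L\in A_1$, each map $L^{j-i}:A_i\to A_j$ with $i<j$ is injective or surjective. The WLP is the same requirement for $j=i+1$ only.
\end{definition}

It is well known that for $A(G)$ only $L=\ell$ needs to be tested \cite{MMN,Nicklasson}. Here is the reason. Let $L=\sum a_vx_v$ with indeterminate coefficients, and put $a_S=\prod_{v\in S}a_v$. In the monomial bases, the entry of $L^{j-i}$ in row $T$ and column $S$ is $a_T/a_S$ times the corresponding entry of $\ell^{j-i}$. Hence a minor that vanishes for $\ell$ vanishes for every linear form.

The module $\B_q(-s)$ is nonzero exactly in the degrees from $s$ to $e=s+q$. As in \cite{Hoa}, we call $c=s+e$ its \emph{doubled center}. The next lemma is not new. It is a form of Jonsson Kling's maximal rank criterion, recorded in \cite[(2.4)]{Hoa}, and the induction is the block recursion of \cite{HaraWatanabe,PhuongTran}, written for elements instead of matrices.

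\begin{lemma}\label{lem:boolean}
Let $M=\B_q(-s)$, with $e$ and $c$ as above. For integers $i<j$, consider $\ell^{j-i}:M_i\to M_j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M_i\neq0$, the map is injective if and only if $i+j\leq c$ and $(j-s)!\neq0$.
\item If $M_j\neq0$, the map is surjective if and only if $i+j\geq c$ and $(e-i)!\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $s=0$, so that $c=e=q$. Put $r=j-i$. The multiplication pairing $M_h\times M_{q-h}\to M_q\cong\kk$ is perfect, with complementary monomials as dual bases. The transpose of our map is therefore $\ell^r:M_{q-j}\to M_{q-i}$, and it suffices to prove (i).

Suppose that the map is injective. Then $0<\binom qi\leq\binom qj$, so $i+j\leq q$. By the pairing, a nonzero form of degree at most $i$ has a nonzero multiple of degree $i$, so it is killed by neither $\ell^r$ nor $\ell$. Starting from $1$, we obtain $\ell^i\neq0$ and then $\ell^j\neq0$. Since $\ell^j$ is $j!$ times a sum of monomials, $j!\neq0$.

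Conversely, let $i+j\leq q$ and $j!\neq0$. We prove injectivity by induction on $q$, admitting also the trivial cases $i<0$ and $i=j$. Outside these cases $q\geq1$. Write $\ell=\lambda+z_q$, and write an element of the kernel as $f+z_qg$, where $f,g\in\B_{q-1}$ have degrees $i$ and $i-1$. Then
\[
\lambda^rf=0,\qquad r\lambda^{r-1}f+\lambda^rg=0.
\]
Multiplying the second equation by $\lambda$ gives $\lambda^{r+1}g=0$, so $g=0$ by induction for the degrees $(i-1,j)$. Since $1\leq r\leq j$, we may divide by $r$ to get $\lambda^{r-1}f=0$. Hence $f=0$ by induction for the degrees $(i,j-1)$.
\end{proof}

\section{Generalized whiskered graphs}\label{sec:general}

\begin{theorem}[{\cite[Theorem~3.1]{Hoa}}]\label{thm:main}
For every field $\kk$ and all positive integers $p_v$,
\[
A(H(\mathbf p))\cong\bigoplus_{S\in\Ind(H)}\B_{t-p(S)}(-|S|)
\]
as graded $\kk[\ell]$-modules.
\end{theorem}
\begin{proof}
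Let $C_v$ be the algebra of the star formed by $v$ and its $p_v$ new leaves. All its variables kill $x_v$, so $x_vC_v=\kk x_v\cong\kk(-1)$. As $p_v\geq1$, this line is not contained in $\ell C_v$, so it has a graded vector space complement $N_v\supseteq\ell C_v$. The inclusion makes $N_v$ a $\kk[\ell]$-submodule, and $N_v\cong C_v/x_vC_v=\B_{p_v}$. Now expand
\[
\bigotimes_{v}C_v=\bigotimes_{v}\,(x_vC_v\oplus N_v)=\bigoplus_{S\subseteq V(H)}M_S,
\]
where $M_S\cong\B_{t-p(S)}(-|S|)$ has the factor $x_vC_v$ for $v\in S$ and $N_v$ for $v\notin S$. For $u\neq v$, the ideal generated by $x_ux_v$ is the sum of the $M_S$ with $u,v\in S$. Dividing by these ideals for all $uv\in E(H)$ gives $A(H(\mathbf p))$ on the left, and leaves the terms with $S$ independent on the right.
\end{proof}

Hoa's blocks correspond to one particular choice of $N_v$: the subalgebra generated by the leaf variables after $x_v$ has been added to one of them. In the proof above any choice works, and $N_v$ need not be a subalgebra. For this reason the leaves at $v$ can be replaced by any nonempty graph $G_v$, all of whose vertices are joined to $v$. The same proof then gives the summands $\bigl(\bigotimes_{v\notin S}A(G_v)\bigr)(-|S|)$.

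We turn to the Lefschetz properties of $A=A(H(\mathbf p))$. The summand $M_S$ is concentrated in degrees between $0$ and $t$, and its doubled center is $t-p(S)+2|S|$. Let $c_-$ and $c_+$ be the least and greatest of these numbers for $S\in\Ind(H)$. In the notation of \cite{Hoa}, $c_-=t-a_+$ and $c_+=t+a_-$. Taking $S=\varnothing$ shows that $c_-\leq t\leq c_+$. For $0\leq i<j\leq t$, Lemma~\ref{lem:boolean} applied to each summand shows that
\begin{equation}\label{eq:sufficient}
\ell^{j-i}:A_i\to A_j\ \text{ is }
\begin{cases}
\text{injective}&\text{if }i+j\leq c_-\text{ and }j!\neq0,\\
\text{surjective}&\text{if }i+j\geq c_+\text{ and }(t-i)!\neq0.
\end{cases}
\end{equation}

\begin{corollary}[{\cite[Corollary~3.3]{Hoa}}]\label{cor:criteria}
Over any field, $A=A(H(\mathbf p))$ has
\begin{enumerate}[label=\textup{(\roman*)}]
\item the WLP if and only if $\floor{c_+/2}\leq\ceil{c_-/2}$ and $\ceil{t/2}!\neq0$;
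\item the SLP if and only if $c_+-c_-\leq1$ and $t!\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Choose summands $M^-$ and $M^+$ with doubled centers $c_-$ and $c_+$. Note that a summand with doubled center $c$ is nonzero in degrees $\floor{c/2}$ and $\ceil{c/2}$.

(i) Put $a=\ceil{c_-/2}$, $b=\floor{c_+/2}$ and $n=\ceil{t/2}$. If $n!\neq0$, then by \eqref{eq:sufficient} the map $\ell:A_i\to A_{i+1}$ is injective for $i<a$, where $i+1\leq n$, and surjective for $i\geq b$, where $t-i\leq n$. When $b\leq a$, this covers every $i$.

Conversely, assume the WLP. Lemma~\ref{lem:boolean} for $M_\varnothing\cong\B_t$ in degrees $(n-1,n)$ gives $n!\neq0$, because $t-n+1\geq n$. By the same lemma, $\ell:A_a\to A_{a+1}$ has a kernel on $M^-$, so it must be surjective. Thus the standard graded algebra $A/\ell A$ vanishes in all degrees above $a$. But $\ell:M^+_{b-1}\to M^+_b$ is not surjective, since $2b-1<c_+$. Hence $b\leq a$.

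(ii) The conditions are sufficient by \eqref{eq:sufficient}. The SLP forces $t!\neq0$, by Lemma~\ref{lem:boolean} for $\B_t$ in degrees $(0,t)$. If $c_+-c_-\geq2$, take $i=\floor{c_-/2}$ and $j=\ceil{c_+/2}$. Then $c_-<i+j<c_+$, so $\ell^{j-i}:A_i\to A_j$ has a kernel on $M^-$ and a cokernel on $M^+$, and the SLP fails.
\end{proof}

\section{Ordinary whiskerings and higher powers}\label{sec:ordinary}
For $w(H)$ all $p_v$ equal $1$. Hence $t=c_-=m$ and $c_+=m+\alpha(H)$, and the conditions in \eqref{eq:sufficient} become necessary as well.

\begin{theorem}[{cf.\ \cite[Theorem~4.1]{Hoa}}]\label{thm:ordinary}
Let $A=A(w(H))$ and $0\leq i<j\leq m$. The map $\ell^{j-i}:A_i\to A_j$ is injective exactly when $i+j\leq m$ and $j!\neq0$. It is surjective exactly when $i+j\geq m+\alpha(H)$ and $(m-i)!\neq0$.
\end{theorem}
\begin{proof}
Sufficiency is \eqref{eq:sufficient}. Lemma~\ref{lem:boolean} for the summand $\B_m$ shows that all the conditions are necessary, except possibly $i+j\geq m+\alpha(H)$. For that one, let $s=\min\{\alpha(H),j\}$. The summand $\B_{m-s}(-s)$ occurs and is nonzero in degree $j$, so surjectivity forces $i+j\geq m+s$. Since $i<m$, this gives $s<j$, and so $s=\alpha(H)$.
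\end{proof}

The conjecture of Holleben and Nicklasson is a special case of the WLP criterion.

\begin{corollary}[{\cite[Theorem~3.2]{Hoa}}]\label{cor:conjecture}
If $\alpha(H)\geq3$, then the WLP fails for $A(w(H))$ over every field.
\end{corollary}
\begin{proof}
We have $\floor{c_+/2}\geq\floor{(m+3)/2}>\ceil{m/2}=\ceil{c_-/2}$. Apply Corollary~\ref{cor:criteria}.
\end{proof}

Finally, for integers $d_v\geq2$, Holleben and Nicklasson \cite{HN} consider the algebra
\[
A(w(H),\mathbf d)=\frac{\kk[x_v,y_v:v\in V(H)]}{(x_v^{d_v},\,y_v^{d_v},\,x_vy_v:v\in V(H))+(x_ux_v:uv\in E(H))}.
\]
If $d_v\geq3$, then $x_v(y_v+x_v)=x_v^2\neq0$, so the substitution $y_v\mapsto y_v+x_v$ does not preserve the relations. The tensor expansion still applies.

\begin{proposition}\label{prop:powers}
Over any field, as graded $\kk[\ell]$-modules,
\[
A(w(H),\mathbf d)\cong\bigoplus_{S\in\Ind(H)}
\frac{\kk[z_v:v\in V(H)]}{(z_v^{d_v-1}:v\in S)+(z_v^{d_v}:v\notin S)}\,(-|S|).
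\]
\end{proposition}
\begin{proof}
In $C_v=\kk[x_v,y_v]/(x_v^{d_v},y_v^{d_v},x_vy_v)$ we have $\ell^r=x_v^r+y_v^r$ and $\ell x_v^r=x_v^{r+1}$ for $r\geq1$. So the span $N_v\cong\kk[z_v]/(z_v^{d_v})$ of $1,\ell,\ell^2,\ldots$ is a complement to $x_vC_v\cong\bigl(\kk[z_v]/(z_v^{d_v-1})\bigr)(-1)$. Expand $\bigotimes_v(x_vC_v\oplus N_v)$ as in Theorem~\ref{thm:main}. The relations $x_ux_v$ again remove exactly the terms whose index set contains an edge.
\end{proof}

\section*{Declaration of AI assistance}
This paper was written by the AI model Claude (Anthropic). No computer calculation is used in the proofs.

\end{document}
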